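# The Murai–Hibi classification of Gotzmann ideals via rank–nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murai and Hibi classified the Gotzmann ideals of $K[x_1,\dots,x_n]$ with at most $n$ generators. We give a short, self-contained proof of their theorem over an arbitrary field. The hard step is to find a common factor of the ideal. It was originally done with generic initial ideals and an induction on $S$-polynomials. Here it follows from unique factorization and one application of rank–nullity.

## 1. Introduction

Let $K$ be any field and let $A=K[x_1,\dots,x_n]$, with $\deg x_i=1$. A *form* is a nonzero homogeneous polynomial, possibly constant. We write $\mu(I)$ for the number of minimal generators of a homogeneous ideal $I$.

Order monomials lexicographically, with $x_1>\dots>x_n$. A monomial ideal is *lexsegment* if, together with a monomial, it contains every larger monomial of the same degree. Such an ideal is determined by its Hilbert function. By Macaulay's theorem [Ma], every homogeneous ideal $I$ has the same Hilbert function as a lexsegment ideal $I^{\mathrm{lex}}$.

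The ideal $I$ is *Gotzmann* if $\mu(I)=\mu(I^{\mathrm{lex}})$. A Hilbert function is *critical* if it is that of a lexsegment ideal with at most $n$ generators. A *canonical critical ideal* is an ideal

$$
I(f_1,\dots,f_s)=(f_1x_1,\ f_1f_2x_2,\ \dots,\ f_1\cdots f_{s-1}x_{s-1},\ f_1\cdots f_s), \tag{1}
$$

where $1\le s\le n$, each $f_i$ is a form in $K[x_i,\dots,x_n]$, and $\deg f_s>0$. As is implicit in [MH1], the zero and unit ideals are excluded from the classification.

**Theorem** (Murai–Hibi [MH1, Theorem 1.1]). *For a nonzero proper homogeneous ideal $I\subset A$, the following are equivalent.*

- **(i)** *$I$ has a critical Hilbert function.*
- **(ii)** *A linear change of coordinates over $K$ takes $I$ to a canonical critical ideal.*
- **(iii)** *$I$ is Gotzmann and $\mu(I)\le n$.*

### Previous work

The only proof of the full theorem that I know is the original one. Its core is [MH1, Lemma 2.7]: a non-principal ideal with a critical Hilbert function and least degree $a_1$ has a common factor of degree $a_1-1$. This is proved over an infinite extension of $K$, in three stages.

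1. Stable ideals with a critical Hilbert function are shown to be lexsegment, using the Eliahou–Kervaire decomposition.
2. The generic initial ideal is shown to be stable. In arbitrary characteristic this uses Gotzmann's persistence theorem, results on componentwise linear ideals and, through [MH2], the Bigatti–Hulett–Pardue theorem.
3. The factor is extracted from a Gröbner basis by an induction on $S$-polynomials.

Special cases have other proofs. Gotzmann [Go] introduced the ideals (1) and showed that they describe the saturated ideals with certain Hilbert polynomials. Skjelnes and Smith [SS] treat these geometrically, as residual flags. Hoefel and Mermin [HM] give a simpler argument for squarefree monomial ideals.

The principle that a Hilbert function can detect a common factor is classical. It appears in the work of Davis [Da] and of Bigatti, Geramita and Migliore [BGM]. It also appears in Fogarty's splitting off of a hypersurface [Fo]; see [Ra, Lemma 2.1].

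### What is new

The contribution is the proof. Lemma 1 below replaces all three stages above, that is, Lemmas 2.4–2.7 of [MH1] and the results on which they depend.

Lemma 1 is an instance of the classical principle, and it could also be deduced from dimension and multiplicity theory. Our proof avoids that theory as well. It looks at only three elements of the ideal at a time, so it needs only the Hilbert series of principal ideals. It makes no generic choices and does not extend the field.

The remaining steps are elementary and follow ideas of Murai and Hibi: Lemma 2 corresponds to [MH1, Corollary 2.3], Lemma 3 to [MH2, Proposition 1.2], and the final induction to [MH1, §3]. We prove all of them in full. No result from the references is used in the proof. Macaulay's theorem serves only to define the word "Gotzmann".

## 2. The common factor

For a graded subquotient $M$ of $A$, let $H_M(t)=\sum_d(\dim_K M_d)\,t^d$. This series converges for $0<t<1$, since it is dominated by $H_A(t)=(1-t)^{-n}$. Put

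$$
e(M)=\lim_{t\to1^-}(1-t)^{n-1}H_M(t)
$$

whenever the limit exists.

**Lemma 1.** *Let $I$ be a homogeneous ideal and let $g\in I$ be a form with $e(I/(g))=1$. Then $g=f\ell$, where $\ell$ is a linear form and $I\subseteq(f)$.*

*Proof.* Let $u,v$ be forms. By unique factorization, $(u)\cap(v)$ is generated by the form $w=uv/\gcd(u,v)$. So $(u,v)/(u)\cong(v)/(w)$ has Hilbert series $(t^{\deg v}-t^{\deg w})/(1-t)^n$, and

$$
e\big((u,v)/(u)\big)=\deg w-\deg v=\deg u-\deg\gcd(u,v). \tag{2}
$$

This is a nonnegative integer, and it is zero exactly when $u$ divides $v$.

Since $I\ne(g)$, we can choose a form $h\in I\setminus(g)$. Put $f=\gcd(g,h)$, and let $k$ be any form in $I$. The natural map

$$
I/(g)\longrightarrow A/(f)
$$

has $(g,h)/(g)$ inside its kernel and $(f,k)/(f)$ inside its image. Rank–nullity in each degree gives $H_{I/(g)}\ge H_{(g,h)/(g)}+H_{(f,k)/(f)}$ for $0<t<1$. Hence

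$$
1\ \ge\ e\big((g,h)/(g)\big)+e\big((f,k)/(f)\big).
$$

The first summand is a positive integer, because $g\nmid h$. So the first summand is $1$ and the second is $0$. By (2), this says that $\deg g-\deg f=1$ and $f\mid k$. ∎

## 3. Canonical and lexsegment ideals

A *type* is an integer sequence $a=(a_1,\dots,a_s)$ with $1\le a_1\le\dots\le a_s$ and $1\le s\le n$. The degrees of the generators in (1) form a type. Put

$$
C^n_a(t)=\sum_{i=1}^s\frac{t^{a_i}}{(1-t)^{n-i+1}}.
$$

Suppose $s\ge2$, and set $a'=(a_2-a_1+1,\dots,a_s-a_1+1)$. This is a type for the ring $B=K[x_2,\dots,x_n]$. Let $J$ be a homogeneous ideal of $B$, and let $f\in A$ be a form of degree $a_1-1$. The ideal $(x_1,J)$ of $A$ equals $x_1A\oplus J$ as a vector space, so

$$
H_{f\cdot(x_1,J)}=\frac{t^{a_1}}{(1-t)^n}+t^{a_1-1}H_J,
\qquad\text{while}\qquad
C^n_a=\frac{t^{a_1}}{(1-t)^n}+t^{a_1-1}C^{n-1}_{a'}.
$$

Therefore

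$$
H_{f\cdot(x_1,J)}=C^n_a\iff H_J=C^{n-1}_{a'}. \tag{3}
$$

**Lemma 2.** *The generators in (1) are minimal. If $a$ is their sequence of degrees, then the ideal has Hilbert series $C^n_a$.*

*Proof.* We use induction on $s$. The case $s=1$ is that of a principal ideal. For $s\ge2$ the ideal is $f_1\cdot(x_1,J)$, where $J=I(f_2,\dots,f_s)$ is canonical critical in $B$, with degrees $a'$. The Hilbert series follows from (3).

For minimality, cancel $f_1$. The generator $x_1$ is not redundant, since $J\subseteq(x_2,\dots,x_n)$. If another generator were redundant, setting $x_1=0$ would make it redundant in $J$, contrary to the induction hypothesis. ∎

Given a type $a$, put $a_0=1$ and

$$
b_i=a_i-a_{i-1},\qquad u_i=x_1^{b_1}\cdots x_{i-1}^{b_{i-1}}x_i^{b_i+1},\qquad L_a=(u_1,\dots,u_s).
$$

Then $\deg u_i=a_i$ and $L_a=I(x_1^{b_1},\dots,x_{s-1}^{b_{s-1}},x_s^{b_s+1})$. By Lemma 2, $H_{L_a}=C^n_a$ and $\mu(L_a)=s$.

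**Lemma 3.** *The nonzero proper lexsegment ideals with at most $n$ generators are exactly the ideals $L_a$.*

*Proof.* For a monomial $x^c=x_1^{c_1}\cdots x_n^{c_n}$ and $0\le r\le s$, we have

$$
x^c\in(u_1,\dots,u_r)\iff(c_1,\dots,c_r)>_{\mathrm{lex}}(b_1,\dots,b_r). \tag{4}
$$

Indeed, if $u_i\mid x^c$ with $i\le r$, then $c_j\ge b_j$ for $j<i$ and $c_i>b_i$, which gives the inequality. Conversely, if the inequality holds and the first difference is in position $i$, then $u_i\mid x^c$. Taking $r=s$ shows that $L_a$ is lexsegment.

Now let $L$ be a nonzero proper lexsegment ideal with minimal monomial generators $v_1,\dots,v_s$, where $s\le n$. List them by increasing degree, and in decreasing lexicographic order within each degree. Let $a$ be their sequence of degrees. We show $v_r=u_r$ by induction on $r$.

A monomial of degree $a_r$ larger than $v_r$ lies in $L$ and is divisible by none of $v_r,\dots,v_s$. So $v_r$ is the largest monomial of degree $a_r$ outside $(v_1,\dots,v_{r-1})=(u_1,\dots,u_{r-1})$. By (4), it is the largest $x^c$ of degree $a_r$ with $(c_1,\dots,c_{r-1})\le_{\mathrm{lex}}(b_1,\dots,b_{r-1})$. That monomial is $u_r$. ∎

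## 4. Proof of the theorem

Linear changes of coordinates preserve Hilbert series and the degrees of minimal generators.

**(i) ⇒ (ii).** By Lemmas 2 and 3, $H_I=C^n_a$ for some type $a=(a_1,\dots,a_s)$. We show that this equality implies (ii), by induction on $s$ and for all $n$ at once.

The coefficient of $t^{a_1}$ in $C^n_a$ is positive, so $I$ contains a form $g$ of degree $a_1$. Subtracting $H_{(g)}=t^{a_1}/(1-t)^n$ from $H_I$ gives

$$
(1-t)^{n-1}H_{I/(g)}(t)=\sum_{i=2}^s t^{a_i}(1-t)^{i-2}.
$$

If $s=1$, the sum is empty, so $I=(g)$, which is canonical critical.

If $s\ge2$, the sum tends to $1$ as $t\to1$. By Lemma 1, $g=f\ell$ and $I=fQ$, where $\deg f=a_1-1$ and $Q$ is a homogeneous ideal containing the linear form $\ell$. Change coordinates so that $\ell=x_1$. Then $Q=(x_1,J)$ with $J=Q\cap B$, and (3) gives $H_J=C^{n-1}_{a'}$.

By induction, a linear change of $x_2,\dots,x_n$ takes $J$ to a canonical critical ideal $I(f_2,\dots,f_s)$ of $B$. Extend this change to $A$ by fixing $x_1$, and let $f_1$ be the image of $f$. Then $I$ is taken to

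$$
f_1\cdot\big(x_1,\ I(f_2,\dots,f_s)\big)=I(f_1,\dots,f_s).
$$

**(ii) ⇒ (iii).** By Lemma 2, the degrees of the minimal generators of $I$ form a type $a=(a_1,\dots,a_s)$, and $H_I=C^n_a=H_{L_a}$. By Lemma 3, $I^{\mathrm{lex}}=L_a$. Hence $\mu(I)=s=\mu(I^{\mathrm{lex}})$, and $s\le n$.

**(iii) ⇒ (i).** We have $\mu(I^{\mathrm{lex}})=\mu(I)\le n$, so the Hilbert function of $I$ is critical. ∎

**Remark.** In [MH1, §2], Gotzmann ideals are also defined by the condition $\dim_K A_1I_d=\dim_K A_1(I^{\mathrm{lex}})_d$ for all $d$. This says that $I$ and $I^{\mathrm{lex}}$ have equally many minimal generators in each degree, so it implies $\mu(I)=\mu(I^{\mathrm{lex}})$. Our proof of (ii) ⇒ (iii) yields this degreewise condition, since both ideals have generator degrees $a$. The proof therefore covers either definition.
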